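\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Tp}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The sharp bound for the Deift--Gioev determinant]
{The sharp lower bound for the Deift--Gioev determinant
in random matrix theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best constant in the lower bound of Costin, Deift and Gioev for
the determinant that underlies the proof of universality for orthogonal and
symplectic ensembles with a potential of degree $2m$. The determinant
decreases strictly with $m$, and its limit $\tau=0.63\ldots$ is given by an
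explicit integral involving Dawson's function. The previous bound was
$0.0865$. The result applies equally to the limit of a ratio of the
$\beta=1,2,4$ partition functions.
\end{abstract}
\maketitle

Fix an integer $m\geq2$ and put $n=2m-1$. Consider the polynomial
\begin{equation}\label{h}
 h(x)=\sum_{k=0}^{m-1}\beta_kx^{2k},\qquad
 \beta_k=2\prod_{j=0}^{k}\frac{2m-2j}{2m-2j-1},
\end{equation}
and the numbers
\begin{equation}\label{Q}
 Q(q)=\frac1{2m}+\frac4\pi\int_0^{\pi/2}
   \frac{\sin q\theta}{\sin\theta\;h(\cos\theta)}\,d\theta,
   \qquad q=1,3,5,\dots.
\end{equation}
The subject of this paper is the matrix $T^{[m-1]}=I-K^{[m-1]}$, where
\begin{equation}\label{K}
 K^{[m-1]}_{ij}=\frac{2(m!)^2}{(2m)!}\sum_{l=1}^{j}
   Q(n-2i+2l)\binom{n}{j-l},\qquad 1\leq i,j\leq m-1.
\end{equation}
Deift and Gioev \cite[Theorem 2.6]{DG} showed that it is invertible, and
Costin, Deift and Gioev \cite[Theorem 1]{CDG} obtained the estimate
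\begin{equation}\label{old}
 \det T^{[m-1]}\geq0.0865,\qquad m\geq2.
\end{equation}

We prove the optimal form of \eqref{old}. Let
$F(x)=e^{-x^2}\int_0^xe^{t^2}\,dt$ be Dawson's function, and define
constants $\tau$ and $\gamma$ by the absolutely convergent integrals
\begin{equation}\label{tau}
\begin{aligned}
 \log\tau&=\frac1{8\pi^2}\iint_{\R^2}
  \frac{\log^2|F(x)/F(y)|-\log^2|x/y|}{(x-y)^2}\,dx\,dy,\\
 \gamma&=-\frac1\pi\int_0^\infty\log\big(2xF(x)\big)\,dx.
\end{aligned}
\end{equation}

\begin{theorem}\label{main}
The sequence $\det T^{[m-1]}$, $m\geq2$, is strictly decreasing and
converges to $\tau$. Thus
\begin{equation}\label{sharp}
 \tau<\det T^{[m-1]}\leq\det T^{[1]}=\frac{5+3\sqrt3}{12}=0.849\ldots,
\end{equation}
and neither constant can be improved. Moreover $\gamma>0$,
\begin{equation}\label{expansion}
 \log\det T^{[m-1]}=\log\tau+\frac{\gamma}{\sqrt m}
   +\frac{1-2\gamma^2}{8m}+O(m^{-3/2}),\qquad m\to\infty,
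\end{equation}
and
\begin{equation}\label{digits}
 0.632<\tau<0.640.
\end{equation}
\end{theorem}

The matrix $T^{[m-1]}$ comes from Widom's formulae \cite{W1} for the
correlation kernels of orthogonal and symplectic ensembles. These formulae
contain the inverse of an $n\times n$ matrix. For a polynomial potential $V$
of degree $2m$ with positive leading coefficient, the determinant of that
matrix tends to $(\det T^{[m-1]})^2$ as the size $N$ of the ensemble grows.
The proofs of universality in \cite{DG,DG2} depend on this limit being
nonzero. The determinant can also be read as a ratio of partition functions,
an observation that goes back to Stojanovic \cite{St}. If
\[
 Z_{V,\beta,k}=\int_{\R^k}\prod_{i<j}|x_i-x_j|^\beta
   \prod_{i}e^{-V(x_i)}\,dx_1\cdots dx_k,
\]
then, along even $N$,
\begin{equation}\label{ratio}
 \lim_{N\to\infty}
 \frac{Z_{2V,4,N/2}\,Z_{V,1,N}}{2^N(N/2)!\,Z_{2V,2,N}}=\det T^{[m-1]}
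\end{equation}
(see \cite{CDG}; as in \cite[Section 3]{KS}, the integrals are not divided
by $k!$). Theorem \ref{main} therefore identifies $\tau$ as the infimum of
the limit \eqref{ratio} over all such potentials of degree at least four.

For a fixed potential, much more is known now than when \cite{CDG} appeared.
Shcherbina \cite{S1} proved bulk universality for $\beta=1$ and regular even
analytic one-cut potentials, by factoring the differentiation matrix into a
positive Toeplitz matrix and a two-diagonal one. Kriecherbauer and
Shcherbina \cite{KS} in the one-cut case, and Shcherbina \cite{S2} in the
multi-cut case, determined $\log Z$ up to $O(1)$ and deduced universality for
$\beta=1,4$. Borot and Guionnet \cite{BG} established the one-cut expansion to
all orders. Its constant term contains a quadratic functional of the
logarithm of the equilibrium density, the Polyakov anomaly of
\cite{WZ,CE,Ch,BEMN}. Our starting point, the formula for $\det T^{[m-1]}$ in
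Lemma \ref{lemdet}, has the form that these works lead one to expect, and the
Toeplitz structure behind it is the one used in \cite{S1}; we derive it
directly from \eqref{K}. The estimates in the works just cited are not
uniform in the degree of $V$, and to our knowledge \eqref{old} has remained
the best bound valid for all $m$.

The difficulty is that Lemma \ref{lemdet} expresses $\log\det T^{[m-1]}$ as
the difference of two sums, both unbounded in $m$, while the change from $m$
to $m+1$ is only of order $m^{-3/2}$. We join the normalized polynomials $h$
for $m$ and $m+1$ by a line segment. This segment turns out to solve a
transport equation with rational coefficients. As a result the derivative of
the logarithm of the determinant along it is an explicit quadratic polynomial
in a single scalar (Lemma \ref{lemflow}), and its sign can be determined.

\begin{remark}
We do not know a simpler expression for $\tau$ than \eqref{tau}. Decimal
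approximations enter the proof only in \eqref{digits}, for which we factor
one polynomial, that for $m=4$.
\end{remark}

\centerline{-----------------------}
\medskip

We work with real, even, $\pi$-periodic functions of $\theta$, and write
\[
 X=\cos^2\theta,\quad S=\sin^2\theta,\quad s=\tan\theta,\quad
 w=e^{2i\theta},\quad
 \D=s\,\partial_s=\tfrac12\sin2\theta\;\partial_\theta=-2XS\,\partial_X .
\]
The mean and the Fourier coefficients of $f$ are
\[
 \M[f]=\frac1\pi\int_0^\pi f\,d\theta=\frac1\pi\int_\R\frac{f\,ds}{1+s^2},
 \qquad \hat f_k=\M[fw^{-k}]=\hat f_{-k}.
\]
Set $\langle f,u\rangle=\sum_{k\geq1}k\hat f_k\hat u_k$. For smooth $f$ and
$u$, the classical formula of Douglas reads, in the variable $s$,
\begin{equation}\label{douglas}
 \langle f,u\rangle=\frac1{8\pi^2}\iint_{\R^2}
  \frac{(f(s)-f(t))(u(s)-u(t))}{(s-t)^2}\,ds\,dt .
\end{equation}
Recall that $\log S$ has mean $-\log4$ and Fourier coefficients $-1/|k|$ for
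$k\neq0$. For a smooth positive function $G$ of $X\in[0,1]$, with
$f=\log G$, define
\begin{equation}\label{Phi}
 \Phi(G)=\langle\log G,\log(SG)\rangle
   =\sum_{k\geq1}\big(k\hat f_k^2-\hat f_k\big)
   =\langle f,f\rangle-\tfrac12\big(f|_{\theta=0}-\M[f]\big).
\end{equation}
Multiplying $G$ by a positive constant does not change $\Phi(G)$.

Next we collect the facts about $h$ that we need. One has $h(0)=4m/n$ and
$h(1)=4m$. Put
\[
 g_m=h(\cos\theta)/h(0),\qquad Y_m=Sg_m .
\]
Then $g_m$ is a polynomial in $X$ of degree $m-1$ with positive
coefficients, equal to $1$ at $X=0$ and to $n$ at $X=1$. Comparing
coefficients in \eqref{h} gives
\begin{equation}\label{rec}
 g_{m+1}=1+\frac{n+1}{n}Xg_m,\qquad
 \D g_m=n-\big(n-(n-1)X\big)g_m ;
\end{equation}
the second relation is the differential equation in
\cite[Proposition 6.2]{DG}. It implies that $\psi=g_m\sin\theta$ satisfies
$\cos\theta\;\psi'+n\sin\theta\;\psi=n$. Writing
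$\psi=\sum_{k\geq0}\psi_k\sin(2k+1)\theta$, we find $m\psi_0=n$ and
$(m+k+1)\psi_{k+1}=(m-1-k)\psi_k$. Hence
\begin{equation}\label{sine}
 g_m\sin\theta=\frac nm\sum_{k\geq0}\alpha_k\sin(2k+1)\theta,\qquad
 \alpha_k=\binom{n}{m-1-k}\Big/\binom{n}{m-1},
\end{equation}
where $\alpha_k=0$ for $k\geq m$. As $\alpha_0=1$ and
$\alpha_1=(m-1)/(m+1)$, it follows that
\begin{equation}\label{moments}
 \M[Y_m]=\frac n{n+1},\qquad
 \M[Y_m\cos2\theta]=-\frac{2n}{(n+1)(n+3)} .
\end{equation}
Finally, $g_m$ is a positive, even trigonometric polynomial, so it has a
unique factorization
\begin{equation}\label{fejer}
 g_m=\mathrm{const}\cdot P(w)P(1/w),\qquad
 P(w)=\prod_{j=1}^{m-1}(1-z_jw),\quad |z_j|<1,
\end{equation}
and $P$ has real coefficients.

\begin{lemma}\label{lemdet}
For $m\geq2$,
\begin{equation}\label{exact}
 \det T^{[m-1]}=e^{\Phi(g_m)}
   =\prod_{j=1}^{m-1}\frac1{1-z_j}\prod_{i,j=1}^{m-1}\frac1{1-z_iz_j}.
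\end{equation}
\end{lemma}

\begin{proof}
Let $f=\log g_m$. For $k\geq1$ we have $\hat f_k=-\frac1k\sum_jz_j^k$. This
gives $\sum_{k\geq1}\hat f_k=\log P(1)$ and the second equality in
\eqref{exact}.

Regard $h=h(\cos\theta)$ and $v=1/h$ as functions of $\theta$. Since
$\sin(2k+1)\theta/\sin\theta=\sum_{|j|\leq k}w^j$ and
$\sum_j\hat v_j=1/(4m)$, formulae \eqref{sine} and \eqref{Q} show that, for
$k\geq0$,
\[
 \hat h_k-\hat h_{k+1}=4\alpha_k,\qquad
 Q(2k+1)=4u_k,\quad\text{where }u_k=\sum_{j\leq k}\hat v_j .
\]
The prefactor in \eqref{K} is $1/\binom{n}{m-1}$. So for
$1\leq i,j\leq m-1$, the entry $K^{[m-1]}_{m-j,m-i}$ equals
\begin{equation}\label{L}
 L_{ij}=\sum_{l\geq1}(\hat h_{i+l-1}-\hat h_{i+l})\,u_{j+l-1}
   =\hat h_iu_{j-1}+\sum_{l\geq1}\hat h_{i+l-1}\hat v_{j+l-1},
\end{equation}
where we have summed by parts. Use \eqref{L} to define $L_{ij}$ for all
$i,j\geq1$. The rows with $i\geq m$ vanish. Thus $L$ is an operator of finite
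rank on $\ell^1$, and $\det T^{[m-1]}=\det(I-L)$.

Write $\Tp(h)=(\hat h_{i-j})_{i,j\geq1}$, and similarly for other symbols.
Because $hv=1$, the last sum in \eqref{L} is the $(i,j)$ entry of
$I-\Tp(h)\Tp(v)$. Also $u_{j-1}$ is the $j$th entry of $\one^T\Tp(v)$, where
$\one^T=(1,1,\dots)$. Define $\xi\in\ell^1$ by
$\sum_{l\geq1}\xi_lw^l=1-1/P(w)$. By \eqref{fejer}, $h/P$ contains no
positive powers of $w$, so $\Tp(h)\xi=(\hat h_i)_{i\geq1}$. Moreover $\Tp(h)$
is a constant multiple of $\Tp(P(1/w))\Tp(P(w))$, and so is invertible on
$\ell^1$. Therefore
\[
 I-L=\Tp(h)(I-\xi\one^T)\Tp(v)
   =\big[\Tp(h)(I-\xi\one^T)\Tp(h)^{-1}\big]\,\big[\Tp(h)\Tp(v)\big].
\]
Each bracket differs from $I$ by an operator of finite rank. The first has
determinant $1-\sum_l\xi_l=1/P(1)$. The second agrees with $I$ in the rows
$i\geq m$, so its determinant is the same on $\ell^1$ as on $\ell^2$. Widom's
operator form of the strong Szeg\H{o} theorem \cite{W2} states that
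$\det\Tp(e^f)\Tp(e^{-f})=\exp\sum_{k\geq1}k\hat f_k\hat f_{-k}$ on $\ell^2$
for every smooth $f$. The product of the two determinants is thus
$e^{\Phi(g_m)}$.
\end{proof}

Let $\varphi(t)=t-1-\log t\geq0$ and
\[
 E_m=\M[\varphi(Y_m)]>0 .
\]
By \eqref{moments},
\begin{equation}\label{meanlog}
 \M[\log Y_m]=-E_m-\frac1{2m},\qquad
 \M[\log g_m]=\log4-E_m-\frac1{2m}.
\end{equation}
For $0\leq\lambda\leq1$ put
\begin{equation}\label{path}
\begin{gathered}
 G_\lambda=(1-\lambda)g_m+\lambda g_{m+1},\qquad
 \rho=\rho(\lambda)=\frac{d}{d\lambda}\M[\log G_\lambda],\\
 a=n(1-\lambda),\qquad b=\frac{(n+\lambda)(n+2\lambda)}{n}.
\end{gathered}
\end{equation}
The following lemma is the heart of the paper. Its proof is postponed to the
end.

\begin{lemma}\label{lemflow}
Let $m\geq2$ and $0\leq\lambda\leq1$.

(i) We have
\[
 \frac{d}{d\lambda}\Phi(G_\lambda)
 =\frac b4\Big(\rho-\frac{2\lambda}{(n+\lambda)(n+2\lambda)}\Big)
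   \Big(\rho-\frac2{n+2\lambda}\Big)-\frac a4\rho^2 .
\]

(ii) The function $\rho$ is decreasing, and $\rho\leq2/(n+2\lambda)$.

(iii) We have
\[
 \frac{2+nE_{m+1}}{(n+1)(n+2)}\leq\rho\leq
 \frac{E_m}{n}+\frac2{(n+1)(n+3)} .
\]
\end{lemma}

The constants $\tau$ and $\gamma$ arise from the behavior of $g_m$ on the
scale $\theta\sim m^{-1/2}$.

\begin{lemma}\label{lemlimit}
The integrals \eqref{tau} converge absolutely. As $m\to\infty$,
$\Phi(g_m)\to\log\tau$ and $\sqrt m\,E_m\to2\gamma$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{intrep}
 g_m=n\int_0^1(X+t^2S)^{m-1}\,dt
    =\frac n2\int_0^1\frac{(1-tS)^{m-1}}{\sqrt{1-t}}\,dt .
\end{equation}
Indeed, the first expression equals $g_1=1$ when $m=1$, and integrating
$\partial_t[t(X+t^2S)^m]$ over $[0,1]$ shows that it obeys the recursion
\eqref{rec}. From now on use the variable $x=\sqrt m\,s$, so that
$S=x^2/(m+x^2)$ and $\D=x\,\partial_x$. By \eqref{intrep}, for fixed $x\neq0$,
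\begin{equation}\label{pointwise}
 g_m/n\to F(x)/x,\qquad Y_m\to2xF(x).
\end{equation}

With $C$ denoting absolute constants, we claim that
\begin{equation}\label{dom}
 |\D\log g_m|\leq\frac{Cx^2}{1+x^2},\qquad
 |\D\log Y_m|\leq\frac{C}{1+x^2}.
\end{equation}
Since $\D\log Y_m=\D\log g_m+2X$, it is enough to check the first bound for
$|x|\leq1$ and the second for $|x|\geq1$. The coefficients of $g_m$ are
positive, so $0\leq-\D\log g_m\leq2(m-1)S\leq2x^2$, which gives the first.
For $|x|\geq1$, \eqref{intrep} and $X^{-m}\geq1+x^2$ give
$Y_m\geq\frac n{2m}(1-X^m)\geq\frac38$. Split the last integral in
\eqref{intrep} at $t=1/2$:
\[
 Y_m=\frac n2\int_0^{S/2}\frac{(1-t)^{m-1}}{\sqrt{1-t/S}}\,dt
   +\frac{nS}2\int_{1/2}^1\frac{(1-tS)^{m-1}}{\sqrt{1-t}}\,dt .
\]
Differentiating, we obtain
\[
 |S\,\partial_SY_m|\leq\frac{Cm}S\int_0^1t(1-t)^{m-1}\,dt
   +CmS(1+mS)e^{-mS/2}\leq\frac C{mS}.
\]
Hence $|\D Y_m|=2X|S\,\partial_SY_m|\leq C/x^2$, and \eqref{dom} follows.

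For $0<y<x=ty$, \eqref{dom} shows that
\[
 \Big|\log\frac{g_m(x)}{g_m(y)}\,\log\frac{Y_m(x)}{Y_m(y)}\Big|
 \leq C\log^2t\;\min(1,t^2y^2)\min(1,y^{-2}).
\]
The integral of the right side against
$dx\,dy/(x-y)^2=dt\,dy/((t-1)^2y)$ is
$C\int_1^\infty(1+\log t)(t-1)^{-2}\log^2t\,dt<\infty$. By symmetry and
evenness, we get a majorant on $\R^2$, integrable and independent of $m$, for
the integrand in
\begin{equation}\label{double}
 \Phi(g_m)=\frac1{8\pi^2}\iint_{\R^2}
   \log\frac{g_m(x)}{g_m(y)}\,\log\frac{Y_m(x)}{Y_m(y)}\,
   \frac{dx\,dy}{(x-y)^2}.
\end{equation}
To justify \eqref{double}, apply \eqref{douglas} to $\log g_m$ and
$\log(Y_m+\epsilon)$ and let $\epsilon\downarrow0$; the same majorant
applies. Now \eqref{pointwise} and dominated convergence give
$\Phi(g_m)\to\log\tau$.

Since $Y_m=1$ at $x=\infty$, \eqref{dom} also gives
$|\log Y_m|\leq C\log(1+x^{-2})$. Therefore
\[
 \sqrt m\,\M[\log Y_m]=\frac2\pi\int_0^\infty\frac{\log Y_m}{1+x^2/m}\,dx
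 \to-2\gamma ,
\]
and the last assertion follows from \eqref{meanlog}.
\end{proof}

We now deduce Theorem \ref{main} from these lemmas. As $n\geq3$, the function
$2\lambda/((n+\lambda)(n+2\lambda))$ increases on $[0,1]$. Parts (ii) and
(iii) of Lemma \ref{lemflow} therefore give
\[
 0\leq\frac{2\lambda}{(n+\lambda)(n+2\lambda)}\leq\frac2{(n+1)(n+2)}
   <\rho\leq\frac2{n+2\lambda}.
\]
By part (i), $\frac d{d\lambda}\Phi(G_\lambda)<0$ for $0\leq\lambda<1$. So
$\Phi(g_{m+1})<\Phi(g_m)$. By Lemmas \ref{lemdet} and \ref{lemlimit},
$\det T^{[m-1]}$ decreases strictly to $\tau$. For $m=2$ we have
$g_2=2+\cos2\theta$ and $z_1=\sqrt3-2$, and \eqref{exact} gives
$\det T^{[1]}=(5+3\sqrt3)/12$. This proves \eqref{sharp}.

To prove \eqref{expansion}, introduce
$A_m=\Phi(g_m)+\frac12\M[\log g_m]$. By \eqref{meanlog},
\begin{equation}\label{split}
 \log\det T^{[m-1]}=A_m-\log2+\frac{E_m}2+\frac1{4m},
\end{equation}
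so that $A_m\to\log(2\tau)$. Put
\[
 \mu=n+3+\frac{2\lambda}n,\qquad \delta=\rho-\frac2{n\mu},
\]
and note that $b-a=\lambda\mu$ and $n(n+3)\leq n\mu\leq(n+1)(n+2)$. Adding
$\rho/2$ to the formula in Lemma \ref{lemflow}(i) and completing the square,
we find
\[
 \frac d{d\lambda}\Phi(G_\lambda)+\frac\rho2
 =\frac{\lambda\mu}4\rho^2-\frac\lambda n\rho+\frac{\lambda}{n(n+2\lambda)}
 =\frac{\lambda\mu}4\delta^2+\lambda J(\lambda),
\]
where $J(\lambda)=(n+2)/((n+2\lambda)(n^2+3n+2\lambda))$. Thus
\begin{equation}\label{series}
 \log(2\tau)=A_m+\sum_{k\geq m}(U_k+R_k),\qquad
 U_m=\int_0^1\frac{\lambda\mu}4\delta^2\,d\lambda,\quad
 R_m=\int_0^1\lambda J(\lambda)\,d\lambda .
\end{equation}
From \eqref{meanlog} we also have
\begin{equation}\label{intrho}
 \int_0^1\rho\,d\lambda=E_m-E_{m+1}+\frac2{(n+1)(n+3)},
\end{equation}
and then Lemma \ref{lemflow}(iii) yields
\begin{equation}\label{Erec}
 \frac{nE_{m+1}}{(n+1)(n+2)}\leq E_m-E_{m+1}\leq\frac{E_m}n .
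\end{equation}
Hence $E_m/E_{m+1}=1+\frac1{2m}+O(m^{-2})$. It follows that $\sqrt m\,E_m$
converges to a positive limit, with error $O(m^{-1})$. By Lemma
\ref{lemlimit}, $\gamma>0$ and $E_m=2\gamma m^{-1/2}+O(m^{-3/2})$. Lemma
\ref{lemflow}(iii) now gives $\delta=\gamma m^{-3/2}+O(m^{-5/2})$, uniformly
in $\lambda$, and so
\[
 U_m+R_m=\frac{2\gamma^2+1}{8m^2}+O(m^{-3}).
\]
Substituting into \eqref{series} and \eqref{split}, we obtain
\eqref{expansion}.

For \eqref{digits} we use \eqref{series} with $m=4$. We have
\[
 20g_4=64+29(w+w^{-1})+8(w^2+w^{-2})+(w^3+w^{-3}).
\]
Comparing the values at $w=\pm1$ and the coefficients of $w^3$ and $w^2$, we
see that $20g_4=|p_0+p_1w+p_2w^2+p_3w^3|^2$ whenever the real numbers $p_j$
satisfy
\[
 p_0+p_2=\sqrt{35}+\sqrt5,\quad p_1+p_3=\sqrt{35}-\sqrt5,\quad
 p_0p_3=1,\quad p_0p_2+p_1p_3=8 .
\]
The first three equations express $p_1,p_2,p_3$ in terms of $p_0$. Then
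$p_0p_2+p_1p_3-8$ changes sign between $p_0=7.09488$ and $p_0=7.09489$. For a
root in this interval, $p_1,p_2,p_3$ are positive with sum less than $p_0$, so
$P(w)=\sum_jp_jw^j/p_0$. To five decimals, $P(1)=1.66770$, $P(-1)=0.63033$ and
\[
 \Pi\equiv\prod_{i<j}(1-z_iz_j)
  =1-\frac{p_2}{p_0}+\frac{p_1p_3-p_3^2}{p_0^2}=0.86050 .
\]
Since $g_4=1$ at $w=-1$, we have $\M[\log g_4]=-2\log P(-1)$. Thus
\eqref{exact} and \eqref{meanlog} give $A_4=-2\log\big(P(1)P(-1)\Pi\big)$ and
$E_4=2\log(2P(-1))-\frac18$, whence
\begin{equation}\label{data}
 0.2005<A_4<0.2007,\qquad 0.3382<E_4<0.3383 .
\end{equation}

The function $J$ is convex, so
$\frac12J(\frac23)\leq R_m\leq\frac16J(0)+\frac13J(1)$. Using
$1/J(\frac23)=n^2+\frac73n+\frac23+\frac4{9(n+2)}$ on the left, and
$(n+1)(n+2)^2\leq n(n+3)^2$ on the right, we get
\[
 \frac1{2(n+\frac14)(n+\frac94)}\leq R_m\leq\frac1{2n(n+2)} .
\]
Both bounds telescope over $n=7,9,\dots$, and hence
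\begin{equation}\label{Rsum}
 \frac1{29}\leq\sum_{m\geq4}R_m\leq\frac1{28}.
\end{equation}

Now let $m\geq4$. By \eqref{Erec}, $(n-2)E_m$ increases with $m$, so
$nE_{m+1}\geq5E_4>1$. Together with Lemma \ref{lemflow}(iii), this gives
\[
 0\leq\delta\leq\rho-\frac2{(n+1)(n+3)}\leq\frac{E_m}n .
\]
As $\rho$ decreases, $\int_0^1\lambda\rho\,d\lambda\leq
\frac12\int_0^1\rho\,d\lambda$, and \eqref{intrho} shows that
$\int_0^1\lambda\delta\,d\lambda\leq\frac12(E_m-E_{m+1})$. Since
$E_m+E_{m+1}\geq\frac{2n-1}nE_m$ by \eqref{Erec}, we conclude that
\[
 U_m\leq\frac{(n+1)(n+2)}{8n^2}E_m(E_m-E_{m+1})
 \leq\frac{(n+1)(n+2)}{8n(2n-1)}\,(E_m^2-E_{m+1}^2).
\]
The last fraction decreases with $n$. It equals $\frac9{91}$ for $n=7$ and
$\frac{13}{154}$ for $n=11$. Also $E_6\geq\frac89\cdot\frac67E_4$ by
\eqref{Erec}. Therefore
\begin{equation}\label{Usum}
 0\leq\sum_{m\geq4}U_m\leq\frac9{91}(E_4^2-E_6^2)+\frac{13}{154}E_6^2
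   <0.0905\,E_4^2<0.0104 .
\end{equation}
Inserting \eqref{data}, \eqref{Rsum} and \eqref{Usum} into \eqref{series}, we
arrive at
\[
 \log1.264<0.2349<\log(2\tau)<0.24682<\log1.28 .
\]
This is \eqref{digits}, and Theorem \ref{main} is proved, subject to Lemma
\ref{lemflow}.

\begin{remark}
By \eqref{rec}, $\D\log Y_m$ is $4m$ times the function
$u=1/h-(1-x^2)/2+1/(4m)$ on which the proof in \cite{CDG} rests. There the
minimum and maximum of $u$ are used to bound $K^{[m-1]}$ entry by entry. Our
proof of monotonicity uses instead the positivity of one weighted average of
this function, namely \eqref{average} below.
\end{remark}

We turn to the proof of Lemma \ref{lemflow}. It begins with three identities
of the kind familiar from Hadamard's variational formula for the Dirichlet
integral. Let $f$ be a smooth function of $X\in[0,1]$, let $r>0$, and set
\begin{equation}\label{nu}
 \chi=\frac{r^2}{s^2+r^2},\qquad
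 \nu=-\frac1\pi\int_\R\frac{r\,\D f}{s^2+r^2}\,ds .
\end{equation}
Then
\begin{equation}\label{three}
 \langle f,\D f\rangle=0,\qquad \langle f,\chi\rangle=\frac\nu4,\qquad
 \langle f,\chi\D f\rangle=-\frac{\nu^2}8 .
\end{equation}
To see this, note that $\D$ and, by \eqref{douglas}, the form
$\langle\cdot,\cdot\rangle$ are invariant under the substitution
$s\mapsto rs$. So we may take $r=1$, in which case
$\chi=\frac12(1+\cos2\theta)$ and $\nu=-\M[\D f]$. With $c_k=k\hat f_k$,
$k\in\Z$, the $k$th Fourier coefficients of $\D f$ and of $\chi\D f$ are
\[
 \tfrac12(c_{k-1}-c_{k+1})\qquad\text{and}\qquad
 \tfrac14(c_{k-1}-c_{k+1})+\tfrac18(c_{k-2}-c_{k+2}).
\]
Thus $\nu=c_1=4\langle f,\chi\rangle$. After multiplication by $c_k$, the
sums of these coefficients over $k\geq1$ telescope. As $c_0=0$ and
$c_{-1}=-c_1$, they equal $0$ and $-c_1^2/8$. This proves \eqref{three}.

Next we derive the transport equation. Combining the two relations
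\eqref{rec}, with the second taken for both $m$ and $m+1$, we find
\[
 \D g_m=n(g_{m+1}-g_m)-2Xg_m,\qquad
 \D g_{m+1}=(n+1)X\Big(g_{m+1}-\frac{n+2}ng_m\Big).
\]
Let $p=1+\lambda/n$, so that $b=p(n+2\lambda)$. Collecting terms,
\[
 \D G_\lambda+2pXG_\lambda
 =\Big[n(1-\lambda)+\lambda\Big(n+3+\frac{2\lambda}n\Big)X\Big](g_{m+1}-g_m).
\]
The bracket is $aS+bX$. Hence $f=\log G_\lambda$ and
$\dot f=\partial_\lambda f$ satisfy
\begin{equation}\label{transport}
 (aS+bX)\,\dot f=\D f+2pX .
\end{equation}

For $\lambda<1$, take $r=\sqrt{b/a}$ in \eqref{nu}. Then \eqref{transport}
can be written as
\[
 \dot f=\frac{(1+s^2)\D f+2p}{a(s^2+r^2)}
   =\frac1a\D f-\frac{r^2-1}b\,\chi\D f+\frac{2p}b\,\chi .
\]
Averaging the first expression gives
$ar\rho=-\nu+2p/(1+r)$, that is,
\[
 \nu=\frac{2p}{1+r}-\frac{b\rho}r .
\]
Apply \eqref{three} to the second expression, and substitute this value of
$\nu$:
\[
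 2\langle f,\dot f\rangle=\frac{r^2-1}{4b}\nu^2+\frac pb\nu
   =\frac{b-a}4\rho^2-p\rho+\frac{p^2}b .
\]
At $\theta=0$ we have $G_\lambda=n+2\lambda$, and so $\dot f=2p/b$ there. By
\eqref{Phi},
\[
 \frac d{d\lambda}\Phi(G_\lambda)
 =2\langle f,\dot f\rangle-\frac pb+\frac\rho2
 =\frac b4\Big(\rho-\frac{2(p-1)}b\Big)\Big(\rho-\frac{2p}b\Big)
   -\frac a4\rho^2 .
\]
This is (i) for $\lambda<1$, and the case $\lambda=1$ follows by continuity.

As $G_\lambda$ is affine in $\lambda$, we have
$\rho'=-\M[\dot f^2]<0$. As $G_\lambda$ increases with $X$, we have
$\D f\leq0$, and \eqref{transport} gives
$\dot f\leq2p/b=2/(n+2\lambda)$. This proves (ii).

For (iii) it is now enough to bound $\rho(0)$ from above and $\rho(1)$ from
below. At $\lambda=0$, equation \eqref{transport} reads
$n\dot f=\D\log Y_m$. Integrate by parts and use
$-\log Y_m=\varphi(Y_m)+1-Y_m$ together with \eqref{moments}:
\begin{align*}
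 n\rho(0)=-\M[\cos2\theta\,\log Y_m]
 &=\M[\varphi(Y_m)\cos2\theta]-\M[Y_m\cos2\theta]\\
 &\leq E_m+\frac{2n}{(n+1)(n+3)} .
\end{align*}
This is the upper bound in (iii).

At $\lambda=1$ we have $a=0$ and $b=(n+1)(n+2)/n$, and \eqref{transport}
reads
\[
 b\dot f-\frac2n=X^{-1}\D\log Y_{m+1}.
\]
The recursion \eqref{rec} gives
$X^{-1}(1-Y_{m+1})=1-\frac{n+1}nY_m$, and by \eqref{moments} this function
has mean zero. The same identity shows that $\log Y_{m+1}=O(s^{-2})$ as
$s\to\infty$, so we may integrate by parts:
\begin{equation}\label{average}
\begin{aligned}
 b\rho(1)-\frac2n
 &=\frac2\pi\int_0^\infty s\,\partial_s\log Y_{m+1}\,ds
  =-\frac2\pi\int_0^\infty\log Y_{m+1}\,ds\\
 &=-\M[X^{-1}\log Y_{m+1}]
  =\M[X^{-1}\varphi(Y_{m+1})]\geq E_{m+1}.
\end{aligned}
\end{equation}
This is the lower bound in (iii). Lemma \ref{lemflow} is proved, and with it
Theorem \ref{main}.

\end{document}
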